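\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\tildeO}{\tilde{O}}
\newcommand{\RoundRobin}{\textsc{RoundRobin}}
\newcommand{\Flush}{\textsc{Flush}}
\newcommand{\WeightedGossip}{\textsc{WeightedGossip}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of the Gossiping Bound\\ for Sparse Ad-Hoc Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the gossiping problem, every vertex of a strongly connected directed radio
network of unknown topology holds a rumor that must reach all the others.
Wu and Chrobak recently showed that a deterministic protocol can do this in time
$\tildeO((mn)^{3/5})$ when there are $n$ vertices and at most $m$ edges.
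We give a short proof of their theorem. Once each rumor is weighted by the
in-degree of its origin, their hierarchy of degree layers, thresholds and phases
can be replaced by one loop with one parameter. The only outside result we need
is near-linear-time broadcasting.
\end{abstract}


\section{Introduction}

Two basic communication tasks in a network are \emph{broadcasting}, where one
message has to reach everyone, and \emph{gossiping}, where every vertex starts
with a message, its \emph{rumor}, and has to learn all the others. We consider
deterministic gossiping in the \emph{ad-hoc radio networks} of Chlebus
et~al.~\cite{CGGPR}. The $n$ vertices of such a network form a directed graph
that they do not know, and a vertex hears a message only when exactly one of its
in-neighbors transmits.

Broadcasting in this model is well understood. Chrobak, G\k{a}sieniec and
Rytter~\cite{CGR} solved it in time $O(n\log^2 n)$, which is optimal up to
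logarithmic factors. The same paper solved gossiping in time
$\tildeO(n^{3/2})$, where $\tildeO$ suppresses factors polylogarithmic in $n$.
G\k{a}sieniec, Radzik and Xin~\cite{GRX} lowered this to $\tildeO(n^{4/3})$, and
for general graphs only the logarithmic factors have been improved
since~\cite{KSYC}. In 2026, Wu and Chrobak~\cite{WC} obtained a bound in terms of
the number of edges $m$, which beats $\tildeO(n^{4/3})$ for $m\le n^{c}$ with
$c<11/9$.

\myparagraph{Our contributions.}
We give a simpler protocol and a simpler proof for the main theorem of~\cite{WC}.

\begin{theorem}[Wu and Chrobak]\label{thm:main}
In ad-hoc radio networks with $n$ vertices and at most $m$ edges, gossiping can
be completed deterministically in time $\tildeO((mn)^{3/5})$.
\end{theorem}

The protocol in~\cite{WC} sorts the vertices into logarithmically many degree
layers, each with its own channel and its own threshold for broadcasting
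collected rumors. It then runs logarithmically many phases, each of which repacks
the rumors and pushes them to higher layers. Our observation is that a single
threshold does all of this work, provided that it measures the \emph{total
in-degree} of the origins of the collected rumors. The resulting protocol, given
in Section~\ref{sec:protocol}, repeats one fixed round and is analyzed by
following a shortest path. It uses one transmission schedule for all degrees,
which we obtain from a union bound in Section~\ref{sec:selector}.

Several ideas are inherited. Treating low and high degrees differently,
selecting transmitters by the labels of the rumors they hold, and charging
congested periods to broadcasts all come from~\cite{WC}, although no lemma of
that paper is used. Repeatedly broadcasting from the most loaded vertex comes
from~\cite{CGR}. Replaying an execution comes from~\cite{GRX}, where paths are
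also measured by the size of their in-neighborhoods.

\myparagraph{Other related work.}
The schedule in Section~\ref{sec:selector} is a relative of
selectors~\cite{DGV}, and it plays the role of Protocol \textsc{TripleSel}
in~\cite{WC}. Its construction combines standard tools. Trying geometrically
decreasing transmission probabilities goes back to Bar-Yehuda, Goldreich and
Itai~\cite{BGI}. Union bounds over activation times are familiar from the
wake-up problem~\cite{GPP,CGK}. Selection on two levels at once appears in the
cluster-aware selectors of Jurdzi\'nski et~al.~\cite{JKRS}.


\section{Preliminaries}

\myparagraph{Ad-hoc radio networks.}
The model is that of~\cite{WC}. The network is a strongly connected directed
graph with $n\ge2$ vertices and at most $m$ edges, so $m\ge n$. We identify the
vertices with their labels, which are distinct elements of
$[N]=\{0,\dots,N-1\}$, where $N=O(n)$. At the start, a vertex $v$ knows only
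$N$, $m$, its label and its rumor $\rho_v$. In each synchronous step, a vertex
either listens or transmits a message of arbitrary size. A listening vertex
receives a message if and only if exactly one of its in-neighbors transmits.
Collisions cannot be told from silence.

Let $B(v)$ consist of $v$ and its in-neighbors. The \emph{weight} of $v$, and
also of $\rho_v$, is $w(v)=|B(v)|$. The weight of a path is the sum of the
weights of its vertices. Note that $\sum_v w(v)\le n+m\le 2m$.

\myparagraph{Basic protocols.}
In \RoundRobin, the labels $0,\dots,N-1$ get one step each to transmit, so every
vertex hears all its in-neighbors. We begin with one \RoundRobin\ in which only
labels are sent. Each vertex $v$ then knows $w(v)$, and it tags its rumor with
the pair $(v,w(v))$.

From then on, \emph{every transmission carries all rumors known to its sender}.
Thus, if $x$ is the only vertex of $B(y)$ that transmits in some step, then $y$
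afterwards knows all rumors that $x$ knew. Further, if $y$ knows $\rho_u$, then
tracing back first receptions of $\rho_u$ gives a path from $u$ to $y$, which we
call the \emph{route} of $\rho_u$ to $y$. Every vertex on the route knows
$\rho_u$, and $y$ knows the rumors of all vertices on the route.

\myparagraph{Flushing.}
We use the following result without proof.

\begin{fact}[\cite{CGR}]\label{fact:max}
Suppose that each vertex holds an integer between $0$ and $N^2$. There is a
deterministic protocol, of fixed length $O(N\log^3N)$, that selects one vertex
holding the largest integer and broadcasts a message from it.
\end{fact}

(The $O(N\log^2N)$-step broadcast of~\cite{CGR} can be started from any set of
vertices, so one run tells everyone whether that set is empty. Binary search on
the integers, with ties broken by labels, takes $O(\log N)$ runs.)

All rumors are initially \emph{pending}. The \emph{load} of a vertex is the total
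weight of the pending rumors it knows. Procedure \Flush\ applies
Fact~\ref{fact:max} to the loads at the moment it starts, and the selected vertex
broadcasts its pending rumors. When the procedure ends, everyone knows these
rumors and marks them as \emph{flushed}, that is, no longer pending.

\myparagraph{Replaying.}
To \emph{replay} an execution, each vertex transmits in the same steps as it did
before, now sending all rumors it currently knows~\cite{GRX}. The same
transmissions succeed. Hence, if $y$ learned $\rho_x$ in the original execution,
then everything $x$ knows at the start of a replay reaches $y$ during that
replay, along the route of $\rho_x$.


\section{An Auxiliary Selector}\label{sec:selector}

The next lemma provides two sequences of sets. The sets $R_t$ will single out one
rumor from a set $U$ of competing rumors. The sets $Q_t$ will single out one
vertex from the growing set $X_t$ of vertices that hold this rumor.
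Let $\ell=\lceil\log_2N\rceil+1$ and $L=320\,\ell^3$.

\begin{lemma}\label{lem:selector}
There are sets $R_t,Q_t\subseteq[N]$, for $t=1,\dots,N$, with the following
property. Let $u\in U\subseteq[N]$ and $k\ge|U|$, and let
$I\subseteq\{1,\dots,N\}$ be an interval of $Lk|U|$ indices. Let
$(X_t)_{t\in I}$ be non-empty subsets of $[N]$ of size at most $k$, each
contained in the next. Then some $t\in I$ satisfies
\begin{equation}\label{eq:select}
R_t\cap U=\{u\}\qquad\text{and}\qquad |Q_t\cap X_t|=1 .
\end{equation}
\end{lemma}

\begin{proof}
Draw each of the $2N$ sets independently, as follows: choose
$i\in\{1,\dots,\ell\}$ uniformly, and then include each element of $[N]$
independently with probability $p=2^{-i}$. For any $u\in U\subseteq[N]$, one of
the $\ell$ choices of $i$ gives $\frac1{4|U|}<p\le\frac1{2|U|}$, and therefore
$p(1-p)^{|U|-1}\ge p/2$. It follows that
\[
\Pr\bigl[R_t\cap U=\{u\}\bigr]\;\ge\;\frac1{8\ell|U|}
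\qquad\text{and}\qquad
\Pr\bigl[|Q_t\cap X_t|=1\bigr]\;\ge\;\frac1{8\ell},
\]
where the second bound is the first one applied to $Q_t$ and $X_t$ and summed
over the elements of $X_t$. So, for fixed $k,u,U,I$ and $(X_t)$, the probability
that \eqref{eq:select} fails for all $t\in I$ is at most
\[
\exp\Bigl(-\frac{Lk|U|}{64\,\ell^2|U|}\Bigr)\;=\;e^{-5k\ell}\;\le\;(2N)^{-5k}.
\]
For a given $k$, there are at most $N^k$ choices of $U$, at most $N$ of $u$, and
at most $N$ of $I$. There are at most $N^{2k}$ choices of $(X_t)$, because this
sequence is described by a list of $k$ pairs (an element, the index at which it
first appears), with repetitions allowed. This makes at most
$N^{3k+2}\le N^{5k}$ choices in all, so the property fails with probability at
most $\sum_{k\ge1}2^{-5k}<1$.
\end{proof}

We fix such sets for each $N$ and build them into the protocol.


\section{Protocol for Sparse Graphs}\label{sec:protocol}

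We now prove Theorem~\ref{thm:main}. Let
\[
\beta=(mN)^{1/5},\qquad
\lambda=\frac{N}{L\beta},\qquad
M=\Bigl\lceil\frac{2m}{\beta^2}+\frac{\beta^2}{\lambda}\Bigr\rceil .
\]
A vertex, and its rumor, is \emph{heavy} if its weight is at least $\beta$, and
\emph{light} otherwise.

\medskip\noindent\textit{Overview.}
The analysis uses the load threshold $\beta^2$ in three ways. First, the
threshold can be reached in only $2m/\beta^2$ rounds. Second, in every other
round fewer than $\beta$ heavy rumors compete at any vertex, so they advance
quickly. Third, a rumor that advances by weight $\beta^2$ without meeting the
origin of a flushed rumor collects enough pending rumors to reach the threshold.

\begin{center}
\framebox{
\begin{minipage}{5.6in}
\begin{tabbing}
aa \= aa \= aa \= aa \= \kill
\textbf{Protocol} \WeightedGossip \\
\> \textbf{repeat} $M$ times (each repetition is a \emph{round}): \\
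\>\> \textbf{for} $t=1,\dots,N$, execute \emph{slot} $t$, which has two steps: \\
\>\>\> (a) $v$ transmits iff $v\in R_t$ \\
\>\>\> (b) $v$ transmits iff $v\in Q_t$ and $v$ knows a pending heavy rumor
           $\rho_z$ with $z\in R_t$ \\
\>\> execute \RoundRobin \\
\>\> execute \Flush \\
\> replay the execution of these $M$ rounds twice
\end{tabbing}
\end{minipage}
}
\end{center}

\myparagraph{Running time.}
We have $m/\beta^2=\beta^3/N$ and $\beta^2/\lambda=L\beta^3/N$. Also
$\beta^3/N=\Omega(1)$, because $m\ge n=\Omega(N)$. Hence $M=O(L\beta^3/N)$. A
round takes $O(N\log^3N)$ steps, so the total time is
$O(\beta^3\log^6N)=O((mn)^{3/5}\log^6n)$.

\myparagraph{Correctness.}
Call a round \emph{quiet} if all loads are below $\beta^2$ when its \Flush\
starts. Any other round flushes rumors of total weight at least $\beta^2$, which
can happen at most $2m/\beta^2$ times. By the choice of $M$, there are thus at
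least $\beta^2/\lambda$ quiet rounds.

\begin{lemma}\label{lem:advance}
Suppose that at the start of a quiet round $\rho_u$ is pending and known to
$x_0$. Let $x_0,\dots,x_j$, with $j\ge1$, be a path whose inner vertices
$x_1,\dots,x_{j-1}$ have total weight at most $\lambda$. If $u$ is heavy, or if
all inner vertices are light, then $x_j$ knows $\rho_u$ when the \Flush\ of this
round starts.
\end{lemma}

\begin{proof}
Let $y$ be an inner vertex, let $x$ be its predecessor, and let $k=w(y)$. We show
that once $x$ knows $\rho_u$, at most $L\beta k$ further slots are needed for $y$
to learn it. These bounds add up to at most $L\beta\lambda=N$, so all these slots
fit in the round. Then $x_{j-1}$ knows $\rho_u$ after slot $N$, and \RoundRobin\
passes it to $x_j$.

Suppose that $y$ is light. Apply Lemma~\ref{lem:selector} to the element $x$ of
the set $U=B(y)$, with $X_t=\{x\}$. Among the next $Lk^2\le L\beta k$ slots there
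is one with $R_t\cap B(y)=\{x\}$. In its step~(a), $x$ is the only transmitter in
$B(y)$, so $y$ learns $\rho_u$.

Suppose that $y$ is heavy, in which case $u$ is heavy too. Let $U$ be the set of
origins of the pending heavy rumors that become known to some vertex of $B(y)$ by
the end of slot $N$. Then $u\in U$. After \RoundRobin, $y$ knows all these
rumors, so its load is at least $\beta|U|$. As the round is quiet,
$|U|<\beta\le k$. Let $X_t$ be the set of vertices of $B(y)$ that know $\rho_u$
just before step~(b) of slot $t$. These sets never shrink, and from now on they
contain $x$. By Lemma~\ref{lem:selector}, one of the next
$Lk|U|\le L\beta k$ slots satisfies~\eqref{eq:select}. In its step~(b), since
$R_t\cap U=\{u\}$, the transmitters in $B(y)$ are exactly the vertices of
$Q_t\cap X_t$. There is just one of them, and it knows $\rho_u$, so $y$ learns
$\rho_u$.
\end{proof}

Let $H$ be the set of heavy vertices, and let $F$ be the set of vertices whose
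rumors are flushed during the $M$ rounds. The first round already flushes some
rumor, so $F\ne\emptyset$.

\begin{lemma}\label{lem:deliver}
Let $u$ be any vertex. Put $Z=F$ if $u$ is heavy, and $Z=F\cup H$ if $u$ is
light. After the $M$ rounds, some vertex of $Z$ knows $\rho_u$.
\end{lemma}

\begin{proof}
Suppose not. Then $u\notin F$, so $\rho_u$ is pending throughout. Let
$u=x_0,\dots,x_s$ be a path of minimum weight from $u$ to $Z$. Only its last
vertex is in $Z$. In particular, if $u$ is light then so are
$x_1,\dots,x_{s-1}$. At any moment, call the last vertex $x_i$ of this path that
knows $\rho_u$ the \emph{front}, and call $w(x_0)+\dots+w(x_i)$ the
\emph{progress}. The front never moves back, and it never reaches $x_s$.

Consider a quiet round that starts with front $x_i$. Take the largest
$j\in\{i+1,\dots,s\}$ for which $w(x_{i+1})+\dots+w(x_{j-1})\le\lambda$, where an
empty sum is $0$. By Lemma~\ref{lem:advance}, $x_j$ knows $\rho_u$ when \Flush\
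starts. Hence $j<s$, and the maximality of $j$ gives
$w(x_{i+1})+\dots+w(x_j)>\lambda$. So every quiet round adds more than $\lambda$
to the progress before its \Flush.

There are at least $\beta^2/\lambda$ quiet rounds, so the progress exceeds
$\beta^2$ when the \Flush\ of the last one starts. Let $y$ be the front at that
moment. Every prefix of our path has minimum weight among the paths with the same
ends, so the route of $\rho_u$ to $y$ also has weight more than $\beta^2$. All
vertices on this route know $\rho_u$, so none of them is in $F$, and their rumors
are pending. Since $y$ knows all these rumors, its load exceeds $\beta^2$. This
is impossible in a quiet round.
\end{proof}

To finish, fix a vertex $u$. By Lemma~\ref{lem:deliver}, the $M$ rounds deliver
$\rho_u$ to some $z\in F\cup H$. They also deliver $\rho_z$ to some $z'\in F$: if
$z\in F$ take $z'=z$, and otherwise apply the lemma to the heavy vertex $z$.
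Finally, they deliver $\rho_{z'}$ to everyone, because $\rho_{z'}$ is flushed.
The first replay therefore carries $\rho_u$ from $z$ to $z'$, and the second
carries it from $z'$ to all vertices. This proves Theorem~\ref{thm:main}.\qed


\section{Final Comments}

The exponent $3/5$ balances two costs: $\tildeO(mn/\beta^2)$ for the rounds that
are not quiet, and $\tildeO(\beta^3)$ for moving a rumor through weight $\beta^2$
at $\tildeO(\beta)$ steps per unit of weight. We have not tried to optimize the
logarithmic factors.

Lemma~\ref{lem:advance} pays for each vertex of a path separately, whereas the
selectors in~\cite{GRX,KSYC} handle a whole path at once. Can the two approaches
be combined to lower the exponent? The question from~\cite{WC} of whether time
$\tildeO(m)$ suffices also remains open.


\end{document}
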